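\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Random Matrix Products with No Smooth Stationary Density]
{On a Class of Random Matrix Products with No Smooth Stationary Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are finitely supported random walks on $\SL_2(\R)$ whose Furstenberg
measure has a density of class $C^k$, with $k$ as large as one wishes. We prove
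that the density is never $C^\infty$, whatever the probabilities, if any two of
the matrices differ by a hyperbolic element. The same holds for the Anderson
model with a finitely supported potential, at any disorder and at all but
countably many energies. Outside a polar set of probabilities, we also exclude
smoothness for much more general supports in $\SL_d(\R)$, and for the integrated
density of states of the Anderson--Bernoulli model at every coupling.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the stationary measure of a product of independent random
matrices taking finitely many values. To fix the notation, consider a probability
measure
\begin{equation}\label{eq:mu}
\mu=\sum_{i=1}^N p_i\,\delta_{g_i},
\end{equation}
where the $p_i$ are positive and the $g_i\in\SL_d(\R)$ are distinct.
Furstenberg's condition is in force throughout:
\begin{itemize}
\item[\textbf{(F)}] The semigroup generated by the $g_i$ preserves no finite
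union of proper nonzero subspaces, and its elements, after normalization,
accumulate on a matrix of rank one.
\end{itemize}
Under (F) there is exactly one probability measure $\nu$ on the real projective
space $\PP^{d-1}$ such that
\begin{equation}\label{eq:stat}
\nu=\sum_{i=1}^N p_i\,(g_i)_*\nu
\end{equation}
(see \cite{BL}). It is called the Furstenberg measure of $\mu$. Our question is
whether $\nu$ can have a density of class $C^\infty$.

One obstruction is classical: a matrix which expands strongly and is chosen often
concentrates too much mass. The mechanism goes back to Halperin \cite{Hal}; see
also \cite{ST}, and \cite{Rush} for a recent refinement.

\begin{proposition}\label{prop:halperin}
Let $g\in\SL_d(\R)$ have an eigenvalue of modulus $\rho>1$, and let $\eta$ be
either $\delta_g$ or $\frac12(\delta_g+\delta_{g^{-1}})$. If $\mu\ge t\eta$ and
$t(\rho^d+\rho^{-d})>2$, then $\nu$ has no continuous density.
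\end{proposition}

Two pieces of terminology will be used below.

\begin{definition}
Densities on $\PP^{d-1}$ are taken with respect to the rotation invariant
measure. We call $\nu$ \emph{smooth} if it has a $C^\infty$ density, and
\emph{analytic} if it has a real analytic density.
\end{definition}

\begin{definition}
A matrix $s\in\SL_2(\R)$ is \emph{hyperbolic} if $|\tr s|>2$, and
\emph{parabolic} if $|\tr s|=2$ and $s\neq\pm I$.
\end{definition}

\begin{proof}[Proof of Proposition \ref{prop:halperin}]
Suppose that $\nu$ has a continuous density $f$. If $x$ is a unit vector, the
density of $h_*\nu$ at the line through $hx$ equals $|hx|^df(x)$. Iterating
\eqref{eq:stat} we get
\[
\sup f\ \ge\ t^n\,\eta^{*n}(\{g^m\})\,|g^mx|^d f(x),\qquad |m|\le n .
\]
Let $\ell\ne0$ be a complex linear form with $\ell\circ g=\zeta\ell$,
$|\zeta|=\rho$, and choose $x$ with $f(x)>0$ and $\ell(x)\ne0$. Then
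$|g^mx|\ge c\rho^m$ for every $m\in\Z$, with $c>0$. Summing over $m$ gives
\[
(2n+1)\sup f\ \ge\ c^df(x)\,\Big(t\,\frac{\rho^d+\rho^{-d}}2\Big)^n ,
\]
which fails for large $n$.
\end{proof}

\begin{remark}
Proposition \ref{prop:halperin} is silent when the matrices are close to a compact
subgroup, and in that regime $\nu$ can be very regular. Kaimanovich and Le Prince
\cite{KL} conjectured that $\nu$ is always singular. This was disproved by
B\'ar\'any, Pollicott and Simon \cite{BPS}. Bourgain \cite{B1} then constructed,
for every finite $k$, a measure \eqref{eq:mu} on $\SL_2(\R)$ whose Furstenberg
measure has a $C^k$ density. Benoist and Quint \cite{BQ} extended the construction
to all semisimple groups.

In these results $\mu$ depends on $k$. To our knowledge it has remained open
whether a single $\mu$ can achieve $k=\infty$. The difficulty is that a hyperbolic
product of the $g_i$ is expected to create a singularity of finite order, but
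exponentially many other products contribute at the same scale. Once the order is
large, positivity no longer prevents them from cancelling it.
\end{remark}

We give a negative answer for the class of walks described by the following
assumptions.
\begin{itemize}
\item[\textbf{(1)}] $d=2$ and $\mu$ satisfies (F). We put $g_0=I$.
\item[\textbf{(2)}] There is an index $m\in\{0,\dots,N\}$ such that $g_i^{-1}g_j$
is hyperbolic whenever $i,j\in\{0,\dots,N\}\setminus\{m\}$ and $i\ne j$.
\end{itemize}

\begin{remark}
Condition (2) is open in the matrices and does not involve the probabilities.
For $m=0$ it says that any two matrices of the support differ by a hyperbolic
element.
\end{remark}

Here are some familiar models. In the first three we take (F) for granted.

\medskip\noindent\textbf{Example 1.}
Let $g_1,\dots,g_N$ be symmetric and positive definite. For $i\ne j$ the matrix
$g_i^{-1}g_j$ is conjugate to $g_i^{-1/2}g_jg_i^{-1/2}$, which is positive definite
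and different from $I$. Hence (2) holds with $m=0$. The support may be
arbitrarily large, closed under inversion, and arbitrarily close to the identity.
Condition (2) persists if all the $g_i$ are multiplied on the right by one fixed
matrix.

\medskip\noindent\textbf{Example 2.}
The Szeg\H o cocycle with independent Verblunsky coefficients $\alpha$,
$|\alpha|<1$, is given at a point $z$ of the unit circle by
\[
\frac1{\sqrt{1-|\alpha|^2}}
\begin{pmatrix}1&-\bar\alpha\\-\alpha&1\end{pmatrix}
\begin{pmatrix}z^{1/2}&0\\0&z^{-1/2}\end{pmatrix}.
\]
The unitary Cayley matrix conjugates it to a walk as in Example 1. So (2) holds
for every finitely supported law of $\alpha$ and every $z$.

\medskip\noindent\textbf{Example 3.}
For $N=2$, condition (2) only asks that at least one of $g_1$, $g_2$,
$g_1^{-1}g_2$ be hyperbolic.

\medskip\noindent\textbf{Example 4.}
The Anderson model on $\ell^2(\Z)$ is
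\[
(H\psi)(n)=\psi(n+1)+\psi(n-1)+V_n\psi(n),
\]
where the $V_n$ are independent and take the values $v_1,\dots,v_N$, $N\ge2$, with
probabilities $p_1,\dots,p_N$. Its transfer matrices at the energy $E\in\R$ are
\begin{equation}\label{eq:T}
g_i=T(E-v_i),\qquad T(a)=\begin{pmatrix}a&-1\\1&0\end{pmatrix}.
\end{equation}
They satisfy (F) for every $E$ (see \cite{BL}), and we write $\nu_E$ for the
Furstenberg measure. For distinct $i,j\ge1$ the matrix $g_i^{-1}g_j$ is parabolic,
so this model lies on the boundary of our class.

The case $N=2$ is the Anderson--Bernoulli model. Halperin's argument shows that
its integrated density of states $\mathcal N$ is not Lipschitz when the coupling is
large or one of the two probabilities is close to $1$; see \cite{ST,CKM}. At weak
coupling the regularity improves \cite{B2,HV}. For suitable small algebraic
couplings and energies away from the band edges, Bourgain \cite{B3} proved that
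both $\nu_E$ and $\mathcal N$ are of class $C^k$, with $k$ arbitrarily large.
Singularities of finite order have been predicted for binary chains in the physics
literature; see \cite{NL}.

\medskip
Our main result is the following.

\begin{theorem}\label{th:1}
If \textbf{(1)} and \textbf{(2)} hold, then $\nu$ is not smooth. If \textbf{(2)}
is weakened by allowing parabolic as well as hyperbolic elements, then $\nu$ is
not analytic.
\end{theorem}

The borderline Example 4 needs one more argument.

\begin{theorem}\label{th:2}
In the Anderson model with finitely many values, $\nu_E$ is never analytic. It is
not smooth unless $E$ is algebraic over $\Q(v_1,\dots,v_N)$.
\end{theorem}

Condition (2) can be dropped, in any dimension, at the price of a polar set of
probabilities. Recall that a polar subset of $\C$ has Hausdorff dimension zero.

\begin{theorem}\label{th:3}
Let $\mu$ be as in \eqref{eq:mu} and satisfy \textbf{(F)}. Let $\eta$ be as in
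Proposition \ref{prop:halperin} or, if $d=2$, let $\eta$ be any finitely supported
probability measure satisfying \textbf{(1)} and \textbf{(2)}. Then the Furstenberg
measure of $(1-t)\mu+t\eta$ is smooth for at most a polar set of $t\in[0,1)$.

In particular, fix $g_1,\dots,g_N$ satisfying \textbf{(F)}, one of which has an
eigenvalue off the unit circle. Then $\nu$ is not smooth for almost every choice
of the probabilities. If the support is closed under inversion, the same is true
for almost every symmetric choice.
\end{theorem}

\begin{theorem}\label{th:4}
Let $\lambda\neq0$, and let $V_n$ equal $0$ with probability $p$ and $\lambda$
with probability $1-p$. There is a polar set $X_\lambda$ such that, for
$p\in(0,1)\setminus X_\lambda$, the function $\mathcal N$ is not $C^\infty$ near
any energy belonging to exactly one of the bands $[-2,2]$,
$[\lambda-2,\lambda+2]$.
\end{theorem}

These theorems do not answer the question for every finitely supported measure.
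Supports with elliptic quotients $g_i^{-1}g_j$ are treated only as far as (2) or
Theorem \ref{th:3} applies. We also do not know whether the exceptional sets in
Theorems \ref{th:2}--\ref{th:4} are empty; for instance, at weak coupling we do not
exclude $1/2\in X_\lambda$.

To prove Theorem \ref{th:1} we differentiate \eqref{eq:stat} a large number of
times. The growth of the derivatives is recorded by a compact subset of $\R^2$, on
which the matrices act linearly, and we show that no cancellation can occur at an
extreme point. Looking at extreme points is the idea behind Titchmarsh's
convolution theorem \cite{Ti}. For a single dilation of the line, the absence of
smooth compactly supported solutions is due to Daubechies and Lagarias \cite{DL}.
Theorems \ref{th:3} and \ref{th:4} combine Halperin's argument with the analytic
dependence on the probabilities found by Peres \cite{Pe}.

\section{Proof of Theorem \ref{th:1}}

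We parametrize $\PP^1$ by $\theta\in\R/\pi\Z$ and put
$e(\theta)=(\cos\theta,\sin\theta)$. A matrix $g\in\SL_2(\R)$ induces an analytic
diffeomorphism $\theta\mapsto g\cdot\theta$ with derivative $|ge(\theta)|^{-2}$.
It acts on densities by
\[
g\phi=(\phi\circ\gamma)\,\gamma',\qquad\gamma(\theta)=g^{-1}\cdot\theta .
\]
If $\nu$ has a smooth density $f$, then \eqref{eq:stat} becomes
\begin{equation}\label{eq:rel}
\sum_{i=0}^N c_i\,g_if=0,\qquad c_0=-1,\quad c_i=p_i\ \ (i\geq1).
\end{equation}
All the coefficients are nonzero, so each $g_if$ is a linear combination of the
others. The next statement is the geometric form of this fact. By an ellipse we
mean a closed solid ellipse centered at the origin.

\begin{proposition}\label{prop:cover}
Assume \textbf{(1)}, and suppose that $\nu$ has a smooth density $f$.
\begin{itemize}
\item[(i)] If $f$ is not analytic, there is a nonempty compact set
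$A=-A\subset\R^2$, $A\ne\{0\}$, such that
\begin{equation}\label{eq:cover}
g_iA\subset\bigcup_{j\ne i}g_jA,\qquad i=0,\dots,N .
\end{equation}
\item[(ii)] If $f$ is analytic, there is a nonempty compact set $A\subset\R^2$
which is a union of ellipses and satisfies
\begin{equation}\label{eq:cover2}
g_iA\subset\conv\bigcup_{j\ne i}g_jA,\qquad i=0,\dots,N .
\end{equation}
\end{itemize}
\end{proposition}

\subsection{The non analytic case}
Put $M_j=\|f^{(j)}\|_\infty/j!$. Since $f$ is not analytic, the sequence
$M_j^{1/j}$ is unbounded. We can therefore choose $k_n\to\infty$ such that
\[
R_n:=M_{k_n}^{1/k_n}=\max_{1\le j\le k_n}M_j^{1/j}
\]
is at least $1$ and tends to infinity. For a smooth function $\phi$ on $\PP^1$ set
\[
q_{n,j}(\phi;\theta)=\frac{|\phi^{(j)}(\theta)|}{j!\,R_n^{\,j}} .
\]
Let $\mathcal M$ be the vector space of those $\phi$ for which there is $C\ge1$
with $q_{n,j}(\phi;\theta)\le C^{j+1}$ for all $n$, all $0\le j\le k_n$ and all
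$\theta$. Clearly $f\in\mathcal M$. For $\phi\in\mathcal M$ and $\delta>0$ define
\[
r_\phi^\delta(\theta)=\limsup_{n\to\infty}\
\sup\Big\{q_{n,j}(\phi;\theta')^{\frac1{2k_n}}\ :\ |\theta'-\theta|\le\delta,\
(1-\delta)k_n\le j\le k_n\Big\},
\]
and let $r_\phi=\inf_{\delta>0}r_\phi^\delta$. The function $r_\phi$ is bounded and
upper semicontinuous. Hence
\[
A_\phi=\{\,t\,e(\theta)\ :\ \theta\in\R,\ |t|\le r_\phi(\theta)\}
\]
is compact and symmetric. Constant factors disappear under the $2k_n$-th root, so
\begin{equation}\label{eq:ultra}
A_{c\phi}=A_\phi\quad(c\ne0),\qquad A_{\phi+\psi}\subset A_\phi\cup A_\psi .
\end{equation}
There are points $\theta_n$ with $q_{n,k_n}(f;\theta_n)=1$. At any of their
accumulation points $r_f\ge1$, and therefore $A_f\ne\{0\}$.

We claim that $\mathcal M$ is invariant under $\SL_2(\R)$ and that
\begin{equation}\label{eq:equiv}
A_{g\phi}=gA_\phi .
\end{equation}
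Fix $g$, and let $\gamma$ be as above. Since $\gamma'$ is analytic, periodic and
positive, there is $b>0$ such that
\[
|\gamma^{(i)}(\theta)|\le i!\,\gamma'(\theta)\,b^{i-1},\qquad i\ge1 .
\]
Write $a=\gamma'(\theta)$. The Taylor series in $s$ of
$\gamma(\theta+s)-\gamma(\theta)$ and of $\gamma'(\theta+s)$ are majorized by
$as/(1-bs)$ and $a/(1-bs)^2$ respectively. The coefficient of $s^j$ in
$a^{i+1}s^i(1-bs)^{-i-2}$ is $\binom{j+1}{i+1}a^{i+1}b^{j-i}$. Consequently
\begin{equation}\label{eq:faa}
q_{n,j}(g\phi;\theta)\le\sum_{i=0}^j\binom{j+1}{i+1}a^{i+1}
\Big(\frac b{R_n}\Big)^{j-i}q_{n,i}(\phi;\gamma(\theta)).
\end{equation}
This shows at once that $g\phi\in\mathcal M$ whenever $\phi\in\mathcal M$.

Now fix $\theta_0$, put $\theta_1=g\cdot\theta_0$, and let $L\ge2$ be a Lipschitz
constant of $\gamma$. Take $|\theta-\theta_1|\le\delta$ and
$(1-\delta)k_n\le j\le k_n$, and split the sum in \eqref{eq:faa} in two parts.

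If $i<(1-2\delta)k_n$, then $j-i\ge\delta k_n$. These terms add up to at most
$C_1^{k_n}R_n^{-\delta k_n}$, with $C_1$ independent of $n$, and the $2k_n$-th root
of this quantity tends to zero. By the binomial formula, the remaining terms add
up to at most
\[
\Big(a+\frac b{R_n}\Big)^{j+1}
\sup\big\{q_{n,i}(\phi;\theta')\ :\ |\theta'-\theta_0|\le L\delta,\
(1-L\delta)k_n\le i\le k_n\big\}.
\]
Take $2k_n$-th roots, let $n\to\infty$, and then let $\delta\to0$. We obtain
\[
r_{g\phi}(\theta_1)\le\gamma'(\theta_1)^{1/2}\,r_\phi(\theta_0)
=|ge(\theta_0)|\,r_\phi(\theta_0),
\]
that is, $A_{g\phi}\subset gA_\phi$. The same inclusion for $g^{-1}$ and $g\phi$
gives \eqref{eq:equiv}.

By \eqref{eq:rel}, \eqref{eq:ultra} and \eqref{eq:equiv}, the set $A=A_f$
satisfies \eqref{eq:cover}. This proves part (i).

\subsection{The analytic case}
Here the growth of the derivatives is governed by the complex singularities of
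$f$. We use a hyperbolic version of P\'olya's conjugate diagram \cite{Po}.

Regard $\PP^1$ as the boundary of the upper half plane $\HH$, on which
$\SL_2(\R)$ acts by isometries. For analytic $\phi$, the form $\phi\,d\theta$
extends holomorphically to a neighborhood of $\PP^1$ in the Riemann sphere. We say
that a compact, geodesically convex, possibly empty set $K\subset\HH$
\emph{carries} $\phi$ if this form continues holomorphically to $\HH\setminus K$.
The continuation is unique, since $\HH\setminus K$ is connected. Large balls carry
$\phi$.

If $K_1$ and $K_2$ carry $\phi$, so does $K_1\cap K_2$. Indeed, from a point
$z\notin K_1\cup K_2$ each $K_i$ is seen under an angle smaller than $\pi$. Hence
some geodesic ray from $z$ misses both sets. The two continuations agree near the
end of this ray, and so they agree near $z$.

It follows that all the continuations are compatible, and that the intersection
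$K_\phi$ of all carriers is itself a carrier. Clearly
\begin{equation}\label{eq:K}
K_{g\phi}=gK_\phi,\qquad K_{c\phi}=K_\phi\ \ (c\ne0),
\end{equation}
and $K_{\phi+\psi}$ lies in the geodesic convex hull of $K_\phi\cup K_\psi$. The
set $K=K_f$ is not empty, for otherwise Cauchy's theorem would give
$\int f\,d\theta=0$. By \eqref{eq:rel}, each $g_iK$ lies in the geodesic convex
hull of the sets $g_jK$, $j\ne i$.

Let $D$ be the closed unit disc of $\R^2$. To the point $z=g\cdot\sqrt{-1}\in\HH$
we attach the ellipse $\mathcal E_z=gD$. It is well defined, and
$\mathcal E_{gz}=g\mathcal E_z$. Its support function is
\[
h_z(\ell)=\max_{u\in\mathcal E_z}\ell\cdot u
=\frac{|\ell_1z+\ell_2|}{(\operatorname{Im}z)^{1/2}} .
\]
For $\ell\ne0$, the nonempty sublevel sets of $z\mapsto h_z(\ell)$ are horoballs,
hence geodesically convex. So if $z$ lies in the geodesic convex hull of a compact
set $K'$, then $h_z\le\max_{z'\in K'}h_{z'}$, which means that
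$\mathcal E_z\subset\conv\bigcup_{z'\in K'}\mathcal E_{z'}$. Therefore
$A=\bigcup_{z\in K}\mathcal E_z$ satisfies \eqref{eq:cover2}. This completes the
proof of Proposition \ref{prop:cover}.

\subsection{The extreme points}
Condition (F) enters through the following observation.

\begin{lemma}\label{lem:B}
Assume \textbf{(1)}. Let $B=-B\subset\R^2$ be nonempty, compact and convex, and
suppose that for some $m$ we have $g_iB\subset g_mB$, $i=0,\dots,N$. Then
$B=\{0\}$.
\end{lemma}

\begin{proof}
If $B$ has interior points, the sets $g_iB$ all have the same area, so they all
coincide with $g_0B=B$. The $g_i$ then generate a relatively compact subgroup of
$\SL_2(\R)$. If $B$ is a nontrivial segment, all the $g_iB$ lie on the line spanned
by $B$, and this line is invariant. Both conclusions contradict (F).
\end{proof}

Suppose now that $\nu$ is smooth, and let $A$ be given by Proposition
\ref{prop:cover}. In both cases $A$ is symmetric and \eqref{eq:cover2} holds. Put
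\[
B=\conv A,\qquad \mathcal C=\conv\bigcup_{i=0}^Ng_iA ,
\]
and let $u$ be an extreme point of $\mathcal C$. Then $u\ne0$, and $u\in g_iA$ for
some $i$. By \eqref{eq:cover2} and extremality, also $u\in g_jA$ for some $j\ne i$.
Set $s=g_jg_i^{-1}$, a matrix conjugate to $g_i^{-1}g_j$. We have $su\in g_jA$ and
$s^{-1}u\in g_iA$. The Cayley--Hamilton identity gives
\begin{equation}\label{eq:CH}
\frac{\tr s}{2}\,u=\frac12\,(su+s^{-1}u)\in\mathcal C .
\end{equation}
If $s$ were hyperbolic, $u$ would be an interior point of a segment contained in
the symmetric convex set $\mathcal C$, which is impossible. By (2), one of the
indices $i$, $j$ must equal $m$.

Thus every extreme point of $\mathcal C$ lies in $g_mA$, and
$g_iB\subset\mathcal C=g_mB$ for all $i$. Lemma \ref{lem:B} gives $B=\{0\}$, a
contradiction. The first assertion of Theorem \ref{th:1} is proved.

For the second assertion it is enough to show that $s$ cannot be parabolic when
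$f$ is analytic. Suppose it is. Since $A=-A$, we may replace $s$ by $-s$ and assume
$\tr s=2$. Then \eqref{eq:CH} and extremality give $su=u$. The point $u$ lies on
the boundary of an ellipse $\mathcal E\subset g_iA$, and hence also on the
boundary of $s\mathcal E\subset g_jA$. A supporting line of $\mathcal C$ at $u$ is
tangent to both ellipses, so it is invariant under $s$. Its direction is not
parallel to $u$. Hence $s$ has two independent eigenvectors and trace $2$, which
forces $s=I$. This contradiction finishes the proof.

\section{More on Example 4: proof of Theorem \ref{th:2}}

The first assertion of Theorem \ref{th:2} is contained in Theorem \ref{th:1}, with
$m=0$. So we suppose that $\nu_E$ is smooth and not analytic, and we take $A$ as in
\eqref{eq:cover}.

Put $a_i=E-v_i$, numbered so that $a_1<\dots<a_N$. Let $\Lambda$ be the additive
group generated by the differences $v_i-v_j$, and let $\mathcal L=a_1+\Lambda$.

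\begin{lemma}\label{lem:ends}
If $u=(x,y)\in A$ and $x\ne0$, there are $c_-,c_+\in\mathcal L$ with $c_-\le a_1$
and $c_+\ge a_N$ such that $T(c_\pm)u\in A$.
\end{lemma}

\begin{proof}
The set $J=\{t\in\Lambda:(x,y-tx)\in A\}$ is bounded and contains $0$. Since
$T(a)^{-1}T(c)u=(x,y-(c-a)x)$, for $c\in\mathcal L$ we have
\[
T(c)u\in T(a_i)A\iff c-a_i\in J .
\]
Choose $t\in J$ with $t\ge0$ and $t+a_N-a_{N-1}>\sup J$, and put $c_+=a_N+t$. Then
$T(c_+)u$ belongs to $T(a_N)A$, but to no $T(a_i)A$ with $i<N$. By
\eqref{eq:cover} it belongs to $g_0A=A$. The number $c_-$ is found in the same way
from $\inf J$.
\end{proof}

Let $Z$ be the set of $u\ne0$ such that the first coordinate of
$T(c_n)\cdots T(c_1)u$ vanishes for some $n\ge0$ and some
$c_1,\dots,c_n\in\mathcal L$. We claim that
\begin{equation}\label{eq:Z}
A\setminus\{0\}\subset Z .
\end{equation}
Let $A_0=(A\setminus Z)\cup\{0\}$ and $u\in A_0\setminus\{0\}$. The first
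coordinate of $u$ is not zero, so Lemma \ref{lem:ends} applies. The points
$T(c_\pm)u$ are not in $Z$, because $u$ is not, and so they belong to $A_0$. Since
$c\mapsto T(c)u$ is affine, each $T(a_i)u$ lies on the segment joining them. Hence
the closed convex hull of $A_0$ is mapped into itself by every $g_i$. By Lemma
\ref{lem:B} it reduces to $\{0\}$, and \eqref{eq:Z} follows.

The set $A$ contains a point $u=(x,y)$ with $x\ne0$. Otherwise $A$ would lie on the
axis $x=0$ and all the $T(a_i)A$ on the axis $y=0$, contrary to \eqref{eq:cover}
for $i=0$. By Lemma \ref{lem:ends} and \eqref{eq:Z}, both vectors
$T(c_\pm)u=(c_\pm x-y,x)$ lie in $Z$. This means that
\[
\alpha_\pm\,(c_\pm x-y)+\beta_\pm\,x=0 ,
\]
where $(\alpha_\pm,\beta_\pm)$ is the first row of a product of $n_\pm\ge0$
matrices $T(c)$, $c\in\mathcal L$. Eliminating $y$ and dividing by $x$ we find
\begin{equation}\label{eq:poly}
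(c_+-c_-)\,\alpha_+\alpha_-+\beta_+\alpha_--\beta_-\alpha_+=0 .
\end{equation}

Every $c\in\mathcal L$ has the form $E-w$, with $w$ an integer combination of the
$v_i$. Keep the numbers $w$ fixed and regard $E$ as an indeterminate. Then
$\alpha_\pm$ is a monic polynomial of degree $n_\pm$, the polynomial $\beta_\pm$
has smaller degree or is zero, and $c_+-c_-$ is a nonzero constant. The left hand
side of \eqref{eq:poly} is thus a nonzero polynomial with coefficients in
$\Q(v_1,\dots,v_N)$, and $E$ is one of its roots. Theorem \ref{th:2} is proved.

\begin{remark}
Proposition \ref{prop:cover} alone cannot remove the algebraic energies. For $N=2$,
$a_1=1$, $a_2=2$, the union of the two segments with endpoints $\pm(0,1)$ and
$\pm(1,1)$ satisfies \eqref{eq:cover}. On the other hand, when $N=2$, Example 3
covers all energies with $\max_i|E-v_i|>2$, algebraic or not.
\end{remark}

\section{Proof of Theorems \ref{th:3} and \ref{th:4}}

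Both proofs use Propositions \ref{prop:holo} and \ref{prop:polar} of the Appendix.
Together they show that smoothness on a non polar set of parameters spreads to all
parameters. It is then enough to exhibit one parameter where it fails.

\subsection{The Furstenberg measure}
Let $\nu_t$ be the Furstenberg measure of $\mu_t=(1-t)\mu+t\eta$. Condition (F)
holds for $0\le t<1$, since it is inherited by larger semigroups.

If $\eta$ is as in Proposition \ref{prop:halperin}, take $I=[0,t_1]$ with $t_1<1$
so close to $1$ that $\nu_{t_1}$ is not smooth. If $\eta$ satisfies (1) and (2),
take $I=[0,1]$ and $t_1=1$; then $\nu_{t_1}$ is not smooth by Theorem \ref{th:1}.

Let $(\phi_j)_{j\ge1}$ be an orthonormal basis of eigenfunctions of the Laplacian
of $\PP^{d-1}$, ordered by eigenvalue. Their Lipschitz norms grow at most
polynomially in $j$. The measure $\nu_t$ is smooth if and only if
\[
F_j(t)=\int\phi_j\,d\nu_t
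\]
decays faster than any power of $j$. By Proposition \ref{prop:holo}, the $F_j$
extend holomorphically to a domain containing $I$, with $|F_j|\le Cj^C$. They do not
decay rapidly at $t_1$. By Proposition \ref{prop:polar}, $\nu_t$ is smooth for at
most a polar set of $t\in I$. In the first case we let $t_1\to1$ along a sequence,
and use that a countable union of polar sets is polar.

For the last part of the theorem, let $g$ be an element of the support with an
eigenvalue off the unit circle. Since $\det g=1$, it has an eigenvalue of modulus
greater than $1$. The probability vectors giving a smooth $\nu$ form a Borel subset
of the open simplex. By what we have proved, this set meets every line through
$\delta_g$ in a null set, so it is null by Fubini's theorem. For symmetric measures
use the lines through $\frac12(\delta_g+\delta_{g^{-1}})$.

\subsection{The density of states}
The integrated density of states is the distribution function of the measure
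$d\mathcal N(J)=\mathbb E\langle\mathbf 1_J(H)\delta_0,\delta_0\rangle$. The
Lyapunov exponent is given by the formulas of Furstenberg and of Thouless (see
\cite{BL}):
\begin{equation}\label{eq:lyap}
L_p(E)=\sum_{i=1}^2p_i\int\log\frac{|T(E-v_i)x|}{|x|}\,d\nu_E(x)
=\int\log|E-E'|\,d\mathcal N(E') .
\end{equation}
Here $(v_1,v_2)=(0,\lambda)$ and $(p_1,p_2)=(p,1-p)$. Convolution with $\log|E|$ is
an elliptic pseudodifferential operator of order $-1$. Hence $L_p$ and $\mathcal N$
have the same singular support.

Let $J$ be an open interval of length less than $2\pi$ which meets
$[\lambda-2,\lambda+2]$ and is disjoint from $[-2,2]$. We first recall Halperin's
argument, which gives a singularity in $J$ for $p$ close to $1$.

Let $H_0$ be the operator with zero potential. Since $J$ meets the spectrum of
$H_0+\lambda$, a finitely supported approximate eigenfunction shows that
$H_0+\lambda\mathbf 1_{[-l,l]}$ has spectrum in $J$ for some $l$. The essential
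spectrum of this operator is $[-2,2]$. So it has an eigenvalue $E_0\in J$, with an
eigenfunction which is $O(e^{-\beta|n|})$ for some $\beta>0$. Neither $E_0$ nor
$\beta$ depends on $p$.

For large $n$, let $\psi_n$ be the normalized restriction of this eigenfunction to
$[-n,n]$. With probability $(1-p)^{2l+1}p^{2(n-l)}$, the random potential agrees
with $\lambda\mathbf 1_{[-l,l]}$ on $[-n,n]$. On this event
\[
\|(H-E_0)\psi_n\|\le\varepsilon_n:=Ce^{-\beta n} .
\]
The spectral projection $\Pi$ of $H$ on
$J_n=[E_0-2\varepsilon_n,E_0+2\varepsilon_n]$ then satisfies
\[
\sum_{|k|\le n}\langle\Pi\delta_k,\delta_k\rangle\ge\|\Pi\psi_n\|^2\ge\frac34 .
\]
Taking expectations gives $(2n+1)\,d\mathcal N(J_n)\ge c\,p^{2n}$, with $c>0$
independent of $n$. Therefore $\mathcal N$ is not Lipschitz near $E_0$ if
$p^2>e^{-\beta}$.

Choose $\chi\in C_0^\infty(J)$ equal to $1$ near $E_0$, and put
\[
F_j(p)=\int\chi(E)\,L_p(E)\,e^{\sqrt{-1}\,jE}\,dE,\qquad j\ge1 .
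\]
The real function $\chi L_p$ is smooth if and only if $F_j(p)$ decays rapidly. Let
$I\subset(0,1)$ be any compact interval containing in its interior a value with
$p^2>e^{-\beta}$. At that value $F_j$ does not decay rapidly. By the first formula
in \eqref{eq:lyap} and Proposition \ref{prop:holo}, the $F_j$ extend to uniformly
bounded holomorphic functions on a domain containing $I$. By Proposition
\ref{prop:polar}, the values $p\in I$ for which $\mathcal N$ is smooth on $J$ form
a polar set.

Intervals meeting $[-2,2]$ and disjoint from $[\lambda-2,\lambda+2]$ are treated in
the same way, with the roles of the two values of the potential exchanged. Let
$X_\lambda$ be the union of the polar sets obtained from all such $I$ and $J$ with
rational endpoints. This proves Theorem \ref{th:4}.

\appendix
\section{Appendix}

We collect the two known facts used in the last section. The first is Peres'
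theorem \cite{Pe}; we include the proof because we need a uniform bound.

\begin{proposition}\label{prop:holo}
Let $g_1,\dots,g_N\in\SL_d(\R)$ depend continuously on a parameter $E$ in a compact
metric space $Y$. Let $p_1(t),\dots,p_N(t)$ be affine functions with sum $1$. Let
$I\subset\R$ be a nondegenerate compact interval such that, for $t\in I$ and
$E\in Y$, $\sum_ip_i(t)\delta_{g_i}$ is a probability measure satisfying
\textbf{(F)}. Denote its Furstenberg measure by $\nu_{t,E}$.

Then there are a domain $\Omega\subset\C$ containing $I$ and a constant $C$ with the
following property. For every Lipschitz function $\phi$ on $\PP^{d-1}$, the
function $t\mapsto\int\phi\,d\nu_{t,E}$ extends holomorphically to $\Omega$. The
extension is continuous in $E$ and is bounded by $C\|\phi\|_{\mathrm{Lip}}$.
\end{proposition}

\begin{proof}
Use the distance $\delta(x,y)=|x\wedge y|/(|x||y|)$ on $\PP^{d-1}$. For a word $w$
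of length $n$, write $g_w$ and $p_w(t)$ for the corresponding products. Fix
$(t_0,E_0)\in I\times Y$. Le Page's contraction theorem (\cite{LP}; see
\cite[Part A, Proposition V.2.3]{BL}) states that under (F) there are
$\alpha\in(0,1]$, $n\geq1$ and $\kappa<1$ such that
\[
\sup_{x\ne y}\ \sum_{|w|=n}|p_w(t)|
\Big(\frac{\delta(g_wx,g_wy)}{\delta(x,y)}\Big)^\alpha<\kappa
\]
at $(t,E)=(t_0,E_0)$. The quotients are bounded and continuous in $g_w$, uniformly
in $x\ne y$. So the inequality persists for complex $t$ in a disc around $t_0$ and
for $E$ near $E_0$.

Let $P_t\phi(x)=\sum_ip_i(t)\phi(g_ix)$, and let $[\,\cdot\,]_\alpha$ be the
H\"older seminorm. For these $(t,E)$ we get
$[P_t^k\phi]_\alpha\le C\kappa^{k/n}[\phi]_\alpha$. Since $\sum_ip_i(t)=1$, we also
have $\|P_t\psi-\psi\|_\infty\le C[\psi]_\alpha$ for every $\psi$. Hence the
polynomials $t\mapsto P_t^k\phi(x)$ converge uniformly as $k\to\infty$. The limit is
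holomorphic in $t$, continuous in $E$, independent of $x$, and bounded by
$C\|\phi\|_{\mathrm{Lip}}$. For $t\in I$ it equals $\int\phi\,d\nu_{t,E}$, by
stationarity.

By compactness of $Y$, one disc around $t_0$ serves for all $E$. Finitely many such
discs cover $I$, and the extensions agree on their overlaps.
\end{proof}

\begin{proposition}\label{prop:polar}
Let $F_j$, $j\ge2$, be holomorphic on a domain $\Omega\subset\C$, with
$|F_j|\le Cj^C$. The set of $t\in\Omega$ at which $F_j(t)$ decays faster than any
power of $j$ is either $\Omega$ or polar.
\end{proposition}

\begin{proof}
The functions $u_j=\log|F_j|/\log j$ are subharmonic, possibly identically
$-\infty$, and uniformly bounded above. The set in question is $\{u=-\infty\}$,
where $u=\limsup_j u_j$. By the Brelot--Cartan theorem \cite[Section 3.4]{Ra}, the
upper semicontinuous regularization $u^*\ge u$ is subharmonic and equals $u$
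outside a polar set. If $u$ is finite at one point, then $u^*\not\equiv-\infty$, and
so $\{u^*=-\infty\}$ is polar \cite[Section 3.5]{Ra}.
\end{proof}

\end{document}
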